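\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\ilim}{\varprojlim}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\title[Principal parts and top derived limits]
 {Principal parts and top derived limits on doubled affine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zeng and Dai determined the top derived product and the top derived
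inverse limit of $\cO\otimes_BM$ on a product of affine lines with
doubled origin over $B[s]$. We give a shorter proof of their theorem,
for every commutative ring $B\ne0$ and every $B$-module $M$.
It uses a coresolution by principal parts whose differential, after
products or limits are taken, is zero on one chart.
The two obstruction modules are the localizations of $\prod_nE[s]$ and
$E[[s]]$ at a single element, where $E$ is the module of inverse
polynomials over $M$. The exact sequence relating them is the
localization of an elementary one, and is also exact on the left.
\end{abstract}
\maketitle

\section{Introduction}
For a Grothendieck category $\A$, denote by $d(\A)$ the supremum of the
degrees in which some family of objects has a nonzero derived product.
If this number is finite, an inverse sequence can have nonzero derived
limits only up to degree $d(\A)+1$ \cite[Theorem~2.1]{Roos}.
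We are concerned with a family of examples in which both extreme
degrees can be calculated.

Take a commutative ring $B\ne0$, a $B$-module $M$ and an integer
$r\geq1$. Write $X_r$ for the product of $r$ doubled affine lines over
$B[s]$, with coordinates $t_1,\ldots,t_r$, and put
$\F_M=\cO_{X_r}\otimes_BM$.
Zeng and Dai \cite[Theorem~3.1]{ZD} showed that the objects
\[
 R^r\prod_{n\geq1}\F_M
 \qquad\text{and}\qquad R^{r+1}\ilim(\F_M,s)
\]
of $\QCoh(X_r)$ are the direct images of explicit modules $W_r(M)$ and
$V_r(M)$ on the torus. They presented $V_r(M)$ as the cokernel of a
difference operator on $W_r(M)$, and split the reduced product
$\prod_nM/\bigoplus_nM$ off both modules; see also
\cite[Theorems~4.2 and~4.3]{ZDc}.
Their proof uses a \v Cech-type coresolution with $3^r$ summands.
A top cokernel is computed and glued across the charts twice, the second
time through a spectral sequence and a calculation of $\ilim^1$.
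The cokernel presentation is then checked by correcting representatives.

We prove the whole statement as Theorem~\ref{thm:main}.
Two observations replace the steps just listed.
First, there is a coresolution by principal parts, with one summand for
each of the $2^r$ charts, whose differential kills global sections.
After products or limits are taken, the differential is therefore zero
on one chart, and the derived functors can be read off from the terms
(Proposition~\ref{prop:formula}). This one calculation serves for both
functors and for all degrees, and it needs no cokernel computation,
gluing or spectral sequence.
Second, let $t=t_1\cdots t_r$ and let
$E=t^{-1}M[t_1^{-1},\ldots,t_r^{-1}]$ be the module of inverse
polynomials. Then
\[
 W_r(M)\cong\Bigl(\prod_{n\geq1}E[s]\Bigr)[t^{-1}],
 \qquad V_r(M)\cong E[[s]][t^{-1}].
\]
The cokernel presentation follows by exactness of localization, which
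also shows that the difference operator is injective.

The theorem, its maps, and the coefficient extraction that splits them
are due to Zeng and Dai. We also keep their idea of coresolving one
coordinate at a time. The module $E$, and the standard comparison with
a constant sequence, occur for another purpose in \cite[Section~4]{ZD}.
Direct images from affine opens were used to bound derived products by
Hogadi and Xu \cite[Lemma~3.2]{HX}; compare \cite[Section~1]{Pos}.
Our coresolution is a Cousin complex of the kind studied in
\cite[Chapter~IV]{Har} and \cite{Kempf}, but we construct it directly.
For general formulas that express derived products through a
localization, see \cite{Virili} and \cite[Proposition~5.1]{ZD};
these are not used here.

Section~\ref{sec:parts} contains the sheaf calculation.
Section~\ref{sec:top} proves the theorem and then records two
consequences.

\section{Derived limits and principal parts}
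\label{sec:parts}
A \emph{diagram} $(A_n)$ will mean either a family indexed by a set or
an inverse sequence indexed by $n\geq0$. We write $\Lambda$ for the
product in the first case and for the inverse limit in the second.
Call a diagram of modules \emph{admissible} if it is a family, or a
sequence with surjective bonding maps. Tensoring with a fixed module
preserves admissibility.

We use three standard facts. The quasi-coherent sheaves on a scheme form
a Grothendieck category \cite[Tag~077P]{Stacks}; all limits of sheaves
are taken and derived there. Right derived functors can be computed from
acyclic coresolutions \cite[Section~2.4]{Weibel}. A diagram of modules
has $R^q\Lambda=0$ for $q\geq2$, and also for $q=1$ if it is admissible
\cite[Section~3.5]{Weibel}.

\begin{lemma}\label{lem:affine}
Let $U$ be an affine open of a scheme $X$ whose inclusion $i$ is an
affine morphism. Every diagram $(A_n)$ of $\cO(U)$-modules satisfies
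\[
 R^q\Lambda\,i_*\widetilde{A_n}\cong i_*(R^q\Lambda A_n)^{\sim}
 \qquad(q\geq0).
\]
In particular, $(i_*\widetilde{A_n})$ is $\Lambda$-acyclic when $(A_n)$
is admissible.
\end{lemma}
\begin{proof}
The functor $A\mapsto i_*\widetilde A$ is exact and is right adjoint to
the exact functor $\Gamma(U,-)$. The same holds termwise on diagrams.
It therefore commutes with $\Lambda$ and with cohomology, and preserves
injective resolutions of diagrams.
\end{proof}

Let $C$ be a commutative ring. The doubled line $D=D_0\cup D_1$ consists
of two copies of $\Spec C[x]$, identified where $x$ is invertible.
For $r\geq1$, let $X_r$ be its $r$th power over $C$. The coordinates
$t_1,\ldots,t_r$ are global functions on $X_r$.
For $S\subseteq[r]=\{1,\ldots,r\}$, put
\[
 t_S=\prod_{h\in S}t_h,\qquad t=t_{[r]},\qquad
 R_S=C[t_1,\ldots,t_r][t_S^{-1}].
\]
The \emph{chart} $U_S\cong\Spec R_\varnothing$ has the factor $D_1$ at
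the positions in $S$ and $D_0$ elsewhere. Two charts $U_S$ and $U_{S'}$
meet in the principal open of either one defined by
$t_{S\triangle S'}$, where $\triangle$ is symmetric difference.
So the inclusion $i_S:U_S\to X_r$ is affine, and for an
$R_\varnothing$-module $A$,
\begin{equation}\label{eq:sections}
 \Gamma(X_r,i_{S*}\widetilde A)=A,\qquad
 \Gamma(U_{S'},i_{S*}\widetilde A)=A[t_{S\triangle S'}^{-1}].
\end{equation}
The intersection of all the charts is the torus
$j:\Spec R_{[r]}\to X_r$.
For a $C$-module $P$, define the $R_\varnothing$-module of principal
parts along $S$ by
\[
 E_S(P)=P\otimes\bigotimes_{h\notin S}C[t_h]
 \otimes\bigotimes_{h\in S}\bigl(C[t_h^{\pm1}]/C[t_h]\bigr),
\]
with all tensor products over $C$.

\begin{proposition}\label{prop:formula}
Let $(P_n)$ be an admissible diagram of $C$-modules, and put
$\cH^q=R^q\Lambda(\cO_{X_r}\otimes_CP_n)$ and $A_S=\Lambda E_S(P_n)$.
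For every chart $U$ and every $q\geq0$,
\begin{equation}\label{eq:all-degrees}
 \Gamma(U,\cH^q)\cong\bigoplus_{|S|=q}A_S[t_S^{-1}]
\end{equation}
as $R_\varnothing$-modules. Moreover,
$\cH^r\cong j_*(A_{[r]}[t^{-1}])^{\sim}$.
These isomorphisms are natural in the diagram.
\end{proposition}
\begin{proof}
\emph{The coresolution.}
On $D$, let $\K^0$ be the direct image of $\cO_{D_0}$ and let
$\K^1=\K^0/\cO_D$. Over $D_0$ and $D_1$, the sequence
$\cO_D\to\K^0\to\K^1$ reads
\[
 C[x]\xrightarrow{\ 1\ }C[x]\to0
 \qquad\text{and}\qquad
 C[x]\to C[x^{\pm1}]\to C[x^{\pm1}]/C[x].
\]
Both are split short exact sequences of $C$-modules. They also show
that $\K^e$ is the direct image of its restriction to $D_e$, for
$e=0,1$.

Write $\K=[\K^0\to\K^1]$ and form the external tensor product of
complexes $\K(P)=\K^{\boxtimes r}\otimes_CP$ on $X_r$.
Its sections over a product of affine opens are obtained by tensoring
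$P$ with the sections of the factors, over $C$.
On each chart, the map $\cO_{X_r}\otimes_CP\to\K(P)$ is thus a tensor
product of $C$-linear homotopy equivalences, so it is a coresolution.
The same description of sections shows that the summand with $\K^1$ at
the positions in $S$ is the direct image of its restriction to $U_S$.
Hence
\[
 \K^q(P)=\bigoplus_{|S|=q}i_{S*}\widetilde{E_S(P)}.
\]

\emph{Vanishing of the differential.}
The components of the differential go from $S$ to $S'=S\cup\{h\}$, for
$h\notin S$. Over $U_{S'}$, such a component is, up to sign, the
quotient map
\[
 E_S(P)[t_h^{-1}]\longrightarrow E_S(P)[t_h^{-1}]/E_S(P)=E_{S'}(P).
\]
By \eqref{eq:sections}, global sections of the source restrict into
$E_S(P)$, and global sections of the target are determined on $U_{S'}$.
So the differential kills global sections.

By Lemma~\ref{lem:affine}, the sheaves $\cH^q$ are the cohomology of the
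complex $\Lambda\K(P_n)$, whose summands are $i_{S*}\widetilde{A_S}$.
Its differential again kills global sections, because
$\Gamma(X_r,-)=\Hom(\cO_{X_r},-)$ commutes with $\Lambda$.
Over $U_\varnothing$, its components are therefore
$R_\varnothing$-linear maps
\[
 A_S[t_S^{-1}]\longrightarrow A_{S'}[t_{S'}^{-1}]
\]
that vanish on the image of $A_S$. Since $t_S$ is invertible on the
target, they are zero. This proves \eqref{eq:all-degrees} for
$U_\varnothing$. Any other chart becomes $U_\varnothing$ when the labels
$D_0$ and $D_1$ are exchanged in suitable factors.

\emph{The top degree.}
By \eqref{eq:all-degrees}, $t$ acts invertibly on $\cH^r$.
The unit $\cH^r\to j_*j^*\cH^r$ is localization at $t$ on each chart, so
it is an isomorphism. Restricting from $U_\varnothing$ to the torus
gives $j^*\cH^r\cong(A_{[r]}[t^{-1}])^{\sim}$.
\end{proof}

\section{Top derived functors as localizations}
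\label{sec:top}
From now on $C=B[s]$, where $B\ne0$ is a commutative ring.
A $B$-module $M$ determines
\[
\begin{gathered}
 M_S=M[t_1,\ldots,t_r][t_S^{-1}],\qquad
 L_S=M_S[s],\qquad \widehat L_S=M_S[[s]],\\
 \F_M=\cO_{X_r}\otimes_BM=\cO_{X_r}\otimes_CM[s],\qquad
 \Red(M)=\prod_{n\geq1}M\Big/\bigoplus_{n\geq1}M.
\end{gathered}
\]
The inverse sequence $(\F_M,s)$ has all terms $\F_M$ and all bonding
maps $s$. The obstruction modules of \cite{ZD} are the
$R_{[r]}$-modules
\begin{align}
 W_r(M)&=\Bigl(\prod_{n\geq1}L_{[r]}\Bigr)\Big/
 \sum_{h=1}^r\Bigl(\prod_{n\geq1}L_{[r]\setminus\{h\}}\Bigr)[t_h^{-1}],
 \label{eq:W}\\
 V_r(M)&=\widehat L_{[r]}\Big/\Bigl(L_{[r]}+
 \sum_{h=1}^r\widehat L_{[r]\setminus\{h\}}[t_h^{-1}]\Bigr).
 \label{eq:V}
\end{align}
In each sum, the $h$th term is the submodule of those sequences or
series whose $t_h$-exponents have a common lower bound.
Finally, put
\[
 E=M_{[r]}\Big/\sum_{h=1}^rM_{[r]\setminus\{h\}}.
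\]
Passing to $E$ discards every monomial in which some $t_h$ has a
nonnegative exponent. Each element of $E$ is killed by a power of $t$,
and
\[
 E_{[r]}(M[s])=E[s],\qquad E_{[r]}(M[s]/s^nM[s])=E[s]/s^nE[s].
\]

The following is \cite[Theorem~3.1]{ZD}, with the injectivity in (ii)
added.

\begin{theorem}\label{thm:main}
The following hold for all $B$-modules $M$, naturally in $M$.
\begin{enumerate}
\item In $\QCoh(X_r)$,
\[
 R^r\prod_{n\geq1}\F_M\cong j_*\widetilde{W_r(M)},\qquad
 R^{r+1}\ilim(\F_M,s)\cong j_*\widetilde{V_r(M)}.
\]
\item The rules $\sigma[(f_n)]=[(f_{n+1})]$ and
$\Theta[(f_n)]=[\sum_{n\geq1}s^nf_n]$ define $R_{[r]}$-linear maps, and
the sequence
\[
 0\to W_r(M)\xrightarrow{1-s\sigma}W_r(M)
 \xrightarrow{\ \Theta\ }V_r(M)\to0
\]
is exact.
\item The rules
\[
 \iota_W[(a_n)]=[(a_nt^{-n})_n],\qquad
 \iota_V[(a_n)]=\Bigl[\sum_{n\geq1}s^na_nt^{-n}\Bigr]
\]
define $B$-linear maps from $\Red(M)$ to $W_r(M)$ and $V_r(M)$, with
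$\Theta\iota_W=\iota_V$. Each has a natural $B$-linear retraction.
\end{enumerate}
Consequently, neither sheaf in \textup{(i)} vanishes unless $M=0$.
\end{theorem}
\begin{proof}
Every construction below is natural in $M$.

\emph{The two localizations.}
Applying $M_{[r]}\to E$ to all coefficients gives surjections
$\prod_nL_{[r]}\to\prod_nE[s]$ and $\widehat L_{[r]}\to E[[s]]$.
Localize them at $t$, which does not change their sources.
A sequence or series $f$ lies in the resulting kernel exactly when some
$t^kf$ maps to zero before localization. This means that, for some
$k\geq0$,
\begin{equation}\label{eq:bounded}
 \text{each monomial of $f$ has $t_h$-exponent $\geq-k$ for at least
 one $h$.}
\end{equation}
Grouping the monomials according to the least such $h$ places $f$ in
the sum over $h$ in \eqref{eq:W} or \eqref{eq:V}.
Conversely, every element of a term of either denominator, including
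$L_{[r]}$, satisfies \eqref{eq:bounded} for some $k$.
So the kernels are the denominators, and
\begin{equation}\label{eq:localizations}
 W_r(M)\cong\Bigl(\prod_{n\geq1}E[s]\Bigr)[t^{-1}],
 \qquad V_r(M)\cong E[[s]][t^{-1}].
\end{equation}

\emph{The derived functors.}
Proposition~\ref{prop:formula} for the constant family $M[s]$ now gives
the first isomorphism in (i). For the second, consider the exact
sequence of inverse sequences
\begin{equation}\label{eq:towers}
 0\to(\F_M,s)\xrightarrow{(s^n)_n}(\F_M,1)\to(\F_M/s^n\F_M)_n\to0.
\end{equation}
The middle term is acyclic by \eqref{eq:all-degrees}, since
$E_S(M[s])[t_S^{-1}]=0$ for $S\ne\varnothing$. Hence
\begin{equation}\label{eq:shift}
 R^{q+1}\ilim(\F_M,s)\cong R^q\ilim\F_M/s^n\F_M\qquad(q\geq1).
\end{equation}
Apply Proposition~\ref{prop:formula} to $P_n=M[s]/s^nM[s]$, for which
$A_{[r]}=E[[s]]$. Taking $q=r$ completes the proof of (i).

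\emph{The difference operator.}
Given $(f_n)\in\prod_{n\geq1}E[s]$, the equations $b_n-sb_{n+1}=f_n$
have exactly one solution in $E[[s]]$, found by iteration:
$b_n=\sum_{k\geq n}s^{k-n}f_k$.
The series $s^nb_n$ differs from $\theta(f)=\sum_{k\geq1}s^kf_k$ by a
polynomial. So the $b_n$ are all polynomials if and only if $\theta(f)$
is one. Every series without constant term is a value of $\theta$.
Thus
\[
 0\to\prod_{n\geq1}E[s]\xrightarrow{1-s\sigma}\prod_{n\geq1}E[s]
 \xrightarrow{\ \theta\ }E[[s]]/E[s]\to0
\]
is exact. Invert $t$ and use $E[s][t^{-1}]=0$.
The isomorphisms \eqref{eq:localizations} are defined coefficientwise,
so they turn the shift and $\theta$ into the maps given by the rules
in (ii). This proves (ii).

\emph{The splittings.}
If $a_n=0$ for $n>k$, then $(a_nt^{-n})_n$ satisfies \eqref{eq:bounded}.
So $\iota_W$ is well defined, and hence so is $\iota_V=\Theta\iota_W$.
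For $f\in\widehat L_{[r]}$, let $c_n(f)\in M$ be the coefficient of
$s^nt^{-n}$. Condition \eqref{eq:bounded} forces $c_n(f)=0$ for $n>k$.
Therefore $\rho[f]=[(c_n(f))_n]$ defines a $B$-linear map
$V_r(M)\to\Red(M)$, and $\rho\iota_V=1$.
Then $\rho\Theta$ is a retraction of $\iota_W$, which proves (iii).
If $M\ne0$, then $\Red(M)\ne0$, so both sheaves in (i) have nonzero
global sections.
\end{proof}

The retractions $\rho\Theta$ and $\rho$ are compatible with $\Theta$ by
construction, unlike the pair chosen in \cite{ZD}.
Formula \eqref{eq:all-degrees} also decides vanishing in the remaining
degrees.

\begin{corollary}\label{cor:range}
Let $M\ne0$. Then $R^q\prod_{n\geq1}\F_M\ne0$ exactly for
$0\leq q\leq r$, and $R^q\ilim(\F_M,s)\ne0$ exactly for
$1\leq q\leq r+1$.
\end{corollary}
\begin{proof}
Take $0\ne m\in M$ and $S\subseteq[r]$. No power of $t_S$ kills the
element $(mt_S^{-n})_n$ of $\prod_nE_S(M[s])$, or the element
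$\sum_{k\geq1}ms^kt_S^{-k}$ of $\ilim E_S(M[s]/s^nM[s])$.
By \eqref{eq:all-degrees} and \eqref{eq:shift}, this settles the
products, and the limits in degrees $q\geq2$.
By \eqref{eq:towers} and \eqref{eq:all-degrees}, the limits in degrees
$0$ and $1$ are given on a chart by the kernel and cokernel of the
proper inclusion $L_\varnothing\subset\widehat L_\varnothing$.
\end{proof}

The degrees in Theorem~\ref{thm:main} are also the highest possible for
arbitrary sheaves \cite[Corollary~3.2]{ZD}. This was not needed above.
For completeness, we derive it by the method of \cite{HX}.

\begin{corollary}\label{cor:dimension}
The product dimension $d(\QCoh(X_r))$ equals $r$, and $r+1$ is the
largest degree of a nonzero derived limit of an inverse sequence in
$\QCoh(X_r)$.
\end{corollary}
\begin{proof}
Both degrees are attained, by Theorem~\ref{thm:main} with $M=B$.
Let $F$ be a diagram of sheaves, and put $e=0$ for a family and $e=1$
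for a sequence. Consider product opens $Y\subseteq X_r$ with $k$ factors
equal to $D$ and the others among $D_0$, $D_1$ and $D_0\cap D_1$.
Write $F_Y$ for the direct image of $F|_Y$.
We claim that $R^q\Lambda F_Y=0$ for $q>k+e$; the case $k=r$ is the
required bound. For $k=0$, use Lemma~\ref{lem:affine}.
For $k>0$, replace one factor $D$ by $D_0$ and by $D_1$ to obtain $Y'$
and $Y''$. On each chart, $Y$ coincides with $Y'$ or with $Y''$, so
\[
 0\to F_Y\to F_{Y'}\oplus F_{Y''}\to F_{Y'\cap Y''}\to0
\]
is exact. The claim follows by induction on $k$.
\end{proof}

\end{document}
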